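\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dens}[1]{\langle #1\rangle}

\title{On the leading constant in biased Rado games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kusch, Ru\'e, Spiegel and Szab\'o showed that the Maker-Breaker game on the solutions of $Ax=b$ in $[n]$ has threshold bias of order $n^{1/m_1(A)}$, and conjectured that the threshold bias is asymptotic to a constant multiple of this power. We prove their conjecture whenever the maximum defining $m_1(A)$ is attained by only one set of columns. This covers all strictly balanced systems, all single equations and arithmetic progressions of every length, and it answers their question about the $3$--AP game. The proof does not compute the constant. It transports a winning strategy for Breaker from one large board to any other, losing a factor $1+o(1)$ in the bias.
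\end{abstract}

\section{Introduction}

In Beck's van der Waerden game~\cite{Be81} two players alternately claim integers from $[n]=\{1,\dots,n\}$, and the first of them tries to collect a $k$--term arithmetic progression, or \emph{$k$--AP}. He succeeds when $n$ is large. Following Chv\'atal and Erd\H os~\cite{CE78}, one restores the balance by giving his opponent extra moves. In the game with \emph{bias} $q$ on a hypergraph $\cH$, Maker moves first and claims one free vertex per round, Breaker claims at most $q$, and Maker wins if he ever owns a whole edge. The \emph{threshold bias} $q(\cH)$ is the least $q$ for which Breaker has a winning strategy.

For the connectivity and Hamiltonicity games the threshold bias is known asymptotically~\cite{GS09,Kr11}. Less is known when the winning sets have bounded size. Bednarska and \L uczak~\cite{BL00} found its order of magnitude for the game of building a fixed graph, and raised the problem of whether a leading constant exists. For the triangle the known bounds are $(\sqrt2+o(1))\sqrt n$ and $(\sqrt{8/3}+o(1))\sqrt n$~\cite{CE78,GlS22}; see~\cite{LNR26} for a recent variant that can be solved exactly.

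Kusch, Ru\'e, Spiegel and Szab\'o~\cite{KRSS} gave general criteria for both players and deduced the order of the threshold bias for \emph{Rado games}, in which Maker wants a solution of a system of linear equations. They conjectured that these games have a leading constant, and singled out the $3$--AP game as a first question~\cite[Section~6.2]{KRSS}. For that game the best bounds we know of are due to Cao, Clemen, English, Li, Schmidt, Xoubi and Yin~\cite{Cao}: the threshold bias lies between $(1+o(1))\sqrt{n/5.6}$ and $\sqrt{2n}+O(1)$. To our knowledge the conjecture has not been established for any system.

We first state a general criterion for the constant to exist, and then its consequences for Rado games.

\subsection{A General Convergence Criterion}

We identify a hypergraph with its edge set, and write $\Delta_\ell(\cH)$ for the largest number of edges through $\ell$ given vertices. A \emph{pattern} consists of
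\begin{itemize}\setlength\itemsep{0em}
\item integers $2\le d<k$ and an injective affine map $\psi=(\psi_1,\dots,\psi_k)\colon\Z^d\to\Z^k$ whose coordinates have pairwise linearly independent linear parts, and
\item a compact convex set $\cK\subset\R^d$ with non-empty interior, which each of these linear parts maps into $[0,1]$.
\end{itemize}
Let $\mathcal P_n$ consist of the $k$--element subsets of $[n]$ of the form $\{\psi_1(y),\dots,\psi_k(y)\}$ with $y\in n\cK\cap\Z^d$. Put
\[
\alpha=\frac{d-1}{k-1}\qquad\text{and}\qquad\lambda=n^\alpha .
\]

\begin{theorem}\label{thm:general}
For every pattern there is a constant $C>0$ with the following property. Let $\cH_n$ be $k$--uniform hypergraphs on $[n]$ such that, for some $\kappa>0$ and all $2\le\ell\le k-1$,
\[
\text{(C1)}\ \ |\cH_n\triangle\mathcal P_n|=o(n^d),\qquad
\text{(C2)}\ \ \Delta_2(\cH_n)=O(n^{d-2}),\qquad
\text{(C3)}\ \ \Delta_\ell(\cH_n)=O(\lambda^{k-\ell}n^{-\kappa}).
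\]
Then $q(\cH_n)=(C+o(1))\lambda$.
\end{theorem}

Under these hypotheses, the combined criterion of Kusch, Ru\'e, Spiegel and Szab\'o~\cite[Corollary~6.1]{KRSS} gives $q(\cH_n)=\Theta(\lambda)$.

\subsection{Rado Games}

For $A\in\Z^{r\times m}$ and $b\in\Z^r$, call a solution of $Ax=b$ \emph{proper} if its entries are distinct. Let $\mathcal S_0(A,b,n)$ be the hypergraph of the sets $\{x_1,\dots,x_m\}$ given by proper solutions in $[n]^m$. For $J\subseteq[m]$, let $d_J$ be the dimension of the projection of $\ker A$ to the coordinates in $J$. (This is $|J|-r_J$ in the notation of~\cite{KRSS}.) The matrix is \emph{positive} if $\ker A$ contains a vector of positive integers. It is \emph{abundant} if $A\ne0$ and $d_J=|J|$ whenever $|J|\le2$. For abundant $A$ let
\begin{equation}\label{eq:m1}
m_1(A)=\max_{J\subseteq[m],\ |J|\ge2}\ \frac{|J|-1}{d_J-1}.
\end{equation}
The main result of~\cite{KRSS} on Rado games states that $q(\mathcal S_0(A,b,n))=\Theta(n^{1/m_1(A)})$ if $A$ is positive and abundant and $Ax=b$ has an integer solution. We sharpen it as follows.

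\begin{theorem}\label{thm:rado}
Let $A$ be positive and abundant, and let $Ax=b$ have an integer solution. If the maximum in~\eqref{eq:m1} is attained by exactly one set of columns, then there is a constant $C=C(A,b)>0$ such that
\[
q(\mathcal S_0(A,b,n))=(C+o(1))\,n^{1/m_1(A)}.
\]
\end{theorem}

The hypothesis holds for \emph{strictly balanced} matrices, where $[m]$ is the only maximiser. For $k$--APs we have $d_J=2$ whenever $|J|\ge2$, so they are strictly balanced. For a single equation the only maximiser is the set of non-zero coefficients.

\begin{corollary}
For every $k\ge3$ the $k$--AP game on $[n]$ has threshold bias $(C_k+o(1))n^{1/(k-1)}$ for some $C_k>0$. The game of a single equation that is solvable in integers and has $k\ge3$ non-zero coefficients, not all of one sign, has threshold bias $(C+o(1))n^{(k-2)/(k-1)}$ for some $C>0$.
\end{corollary}

Theorem~\ref{thm:rado} falls short of the full conjecture, since it leaves open the matrices with several maximisers.

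Convergence without a formula for the limit is known for some extremal problems on linear patterns, by work of Croot~\cite{Cr08} and of Candela and Sisask~\cite{CS14}. In a game there are two further difficulties. Maker's set is sparse and chosen by an adversary, and the players can react to each other arbitrarily fast. We deal with the first by letting Breaker spend a small part of his bias to make Maker's moves behave like random ones. We deal with the second by running two games side by side on several time scales.

\medskip
\noindent{\bf Outline.} Section~\ref{sec:compare} derives Theorem~\ref{thm:general} from two propositions, which are proved in Sections~\ref{sec:client} and~\ref{sec:boards}. Section~\ref{sec:rado} contains the proof of Theorem~\ref{thm:rado}, and Section~\ref{sec:remarks} some open problems.

\section{Proof of Theorem~\ref{thm:general} -- Transporting Breaker's Strategy}\label{sec:compare}

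Fix a pattern. To avoid a long hierarchy of error terms we use nonstandard analysis. We work in a universe with Henson's $\aleph_1$--isomorphism property, which exists in ZFC~\cite{He74}. Such a universe is countably saturated, and any two elementarily equivalent structures in a countable language whose domains and relations are internal are isomorphic. The board sizes will be unbounded integers $n$ and $n'$. Strategies and plays are internal, and parameters such as $c$ and $\eps$ are standard. Objects belonging to $[n']$ carry a prime.

\begin{theorem}[Comparison]\label{thm:compare}
Let $(\cH_n)$ and $(\cH'_n)$ satisfy (C1)--(C3), let $n,n'$ be unbounded, and let $0<c'<c$. If Breaker wins on $\cH'_{n'}$ with bias $\lfloor c'\lambda'\rfloor$, then he wins on $\cH_n$ with bias $\lfloor c\lambda\rfloor$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general} from Theorem~\ref{thm:compare}]
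Suppose that $\liminf q(\cH'_n)/\lambda<\limsup q(\cH_n)/\lambda$. Choosing $c'<c$ strictly between these numbers, and suitable unbounded $n'$ and $n$, contradicts Theorem~\ref{thm:compare}. Hence all sequences satisfying (C1)--(C3) have one common limit. It is positive and finite by~\cite[Corollary~6.1]{KRSS}.
\end{proof}

Throughout, $K$ denotes a constant that may change from line to line. It depends only on the pattern, on the constants in (C2) and (C3), and on $c$ and $\eps$. The same goes for implicit constants. We may assume that $\kappa<\min(\alpha,1-\alpha)$.

\subsection{Preliminaries for the proof of Theorem~\ref{thm:compare}}

Give $[n]$ its Loeb probability measure. We identify a bounded internal function with its standard part. Conversely, every bounded measurable function or measurable set agrees almost everywhere with an internal one, called a \emph{lift}. Define the symmetric form
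\[
\Lambda(u_1,\dots,u_k)=n^{-d}\sum u_1(x_1)\cdots u_k(x_k),
\]
where the sum is over all orderings $(x_1,\dots,x_k)$ of all edges of $\cH_n$. Note that $n^d=n\lambda^{k-1}$. By (C2),
\begin{equation}\label{eq:basic}
|\Lambda(u_1,\dots,u_k)|\le K\|u_1\|_1\|u_2\|_1\|u_3\|_\infty\cdots\|u_k\|_\infty ,
\end{equation}
so $\Lambda$ is well defined on bounded measurable functions. We also use the Gowers norm of order $k-1$. With $u$ extended by zero, it is given by
\[
\|u\|_U^{2^{k-1}}=n^{-k}\sum_{x\in\Z,\ h\in\Z^{k-1}}\ \prod_{\omega\in\{0,1\}^{k-1}}u(x+\omega\cdot h).
\]

The first ingredient says that the two boards look the same to bounded functions.

\begin{proposition}\label{prop:boards}
There are $\sigma$--algebras $\cZ$ and $\cZ'$ of measurable subsets of $[n]$ and $[n']$ such that (Z1)--(Z3) hold on each board, and (Z4) holds.
\begin{itemize}\setlength\itemsep{0em}
\item[(Z1)] Replacing any $u_i$ by $\E(u_i\mid\cZ)$ does not change $\Lambda(u_1,\dots,u_k)$.
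\item[(Z2)] For functions bounded by $1$, the value $\Lambda(u_1,\dots,u_k)$ tends to zero uniformly as $\|u_1\|_U\to0$.
\item[(Z3)] There is an internal family $\Phi$ of at most $\exp(\log^3n)$ functions $[n]\to[-1,1]$ whose closure in $L^1$ contains every $\cZ$--measurable function bounded by $1$.
\item[(Z4)] There is an isomorphism of the measure algebras of $\cZ$ and $\cZ'$ that takes $\Lambda$ to $\Lambda'$.
\end{itemize}
\end{proposition}

We use (Z4) to identify $L^\infty(\cZ)$ with $L^\infty(\cZ')$. The \emph{density} of a set $S$ is the function $\dens S=\E(1_S\mid\cZ)$.

The second ingredient concerns a Waiter--Client game. Fix $0<\eps<1$ and put $L=\lfloor\eps\lambda\rfloor$. In round $t$, Waiter names an \emph{offer} $O_t$ of $L$ vertices, disjoint from all earlier offers, and a set $F_t\subseteq[n]$. Client then picks some $m_t\in O_t$. Waiter may stop at any time. Let $M_t=\{m_1,\dots,m_t\}$ and $P_t=O_1\cup\dots\cup O_t$. For $x\neq z$ let $W_t(x,z)$ be the number of edges $e\supseteq\{x,z\}$ with $e\setminus\{x,z\}\subseteq M_t$, and put $W_t(x,x)=0$. Finally, let
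\[
B_t(y)=\{z\in F_t:W_{t-1}(y,z)>0\}\qquad\text{and}\qquad N_t(x)=\lambda^{-1}\sum_{z\in[n]}W_t(x,z).
\]
Thus $B_t(y)$ is the set of threats in $F_t$ that the move $y$ would create. We write $\phi(B)=\sum_{z\in B}\phi(z)$.

\begin{proposition}\label{prop:client}
Given a family $\Phi$ of at most $\exp(\log^3n)$ functions $[n]\to[-1,1]$, Client can ensure the following for all $0\le s<t$, with uniform error terms.
\begin{itemize}\setlength\itemsep{0em}
\item[(S1)] Any two vertices lie in $o(\lambda)$ edges that have at least $k-3$ further vertices in $M_t$.
\item[(S2)] $\sum_{x,z}W_t(x,z)(W_t(x,z)-1)=o(n\lambda)$.
\item[(S3)] $\Lambda(f,g,L1_{M_t},\dots,L1_{M_t})=\Lambda(f,g,1_{P_t},\dots,1_{P_t})+o(1)$ for all $f,g\colon[n]\to[-1,1]$.
\item[(S4)] $\sum_{i\le t}\phi(B_i(m_i))=L^{-1}\sum_{i\le t}\sum_{y\in O_i}\phi(B_i(y))+o(n)$ for all $\phi\in\Phi$.
\item[(S5)] At most $L(t-s)/2$ vertices $x$ satisfy $N_t(x)-N_s(x)>K\big(L(t-s)/n+n^{-\kappa/8}\big)$.
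\end{itemize}
\end{proposition}

On both boards we let Client follow this strategy, for the family in (Z3).

\subsection{The effect of a batch of moves}

By~\eqref{eq:basic} and (Z1), for $u_2,\dots,u_k\in L^\infty(\cZ)$ there is a function $D(u_2,\dots,u_k)\in L^\infty(\cZ)$ with $\int u_1D(u_2,\dots,u_k)=\Lambda(u_1,\dots,u_k)$ for all bounded $u_1$. Suppose that the current round has data $P$ and $W$, and that $F$ is a set of vertices. We describe the position by the functions
\[
\mu=\frac{\dens P}{\eps},\qquad f=\dens F,\qquad H=\frac{D(\mu,\dots,\mu)}{(k-1)!},\qquad T=\frac{D(f,\mu,\dots,\mu)}{(k-2)!}.
\]
All four are non-negative and at most $K$. Informally, $H(z)$ is the intensity with which $z$ has been threatened, and $\lambda T(x)$ is the number of threats in $F$ that $x$ would create. Indeed, (S3) and (Z1) give, for bounded internal $g$ and $h$,
\begin{equation}\label{eq:count}
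\frac1{n\lambda}\sum_{x,z}g(x)h(z)W(x,z)=\frac{\Lambda(g,h,\mu,\dots,\mu)}{(k-2)!}+o(1).
\end{equation}
Take $h=1_F$, and let $g$ be the sign of the difference between $\lambda^{-1}\sum_{z\in F}W(\cdot,z)$ and a lift of $T$. This shows that
\begin{equation}\label{eq:T}
\lambda^{-1}\sum_{z\in F}W(x,z)=T(x)+o(1)\qquad\text{for almost every }x.
\end{equation}

\begin{lemma}\label{lem:batch}
Consider at most $\delta n/\lambda$ consecutive rounds, where $0<\delta<1$. Suppose that $F\supseteq F_i\supseteq\tilde F$ in each of these rounds, and that $|F\setminus\tilde F|\le K\delta n$. Suppose also that the sets $B_i(m_i)$ are pairwise disjoint and that their union $B$ avoids $\tilde F$. Let $\mu,f,H,T$ describe the position before these rounds, with the set $F$, and let $\tilde\mu,\tilde f,\tilde H,\tilde T$ describe the position after them, with the set $\tilde F$. Put $\nu=\tilde\mu-\mu$ and $r=\dens{F\setminus(\tilde F\cup B)}$. Then
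\begin{itemize}\setlength\itemsep{0em}
\item[(i)] $\|\tilde H-H\|_\infty+\|\tilde T-T\|_\infty\le K\delta$,
\item[(ii)] $|B|/n=\int T\nu+O(\delta^2)$,
\item[(iii)] $\|e^{\tilde H}(\tilde f+r)-e^Hf\|_1\le K\delta^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\|\nu\|_1\le\delta$ and $\|f-\tilde f\|_1\le K\delta$, so (i) follows from~\eqref{eq:basic}. For $\phi\in\Phi$, (S4) and (S2) give
\[
\frac{\phi(B)}n=\frac1{nL}\sum_i\sum_{y\in O_i}\sum_{z\in F_i}\phi(z)W_{i-1}(y,z)+o(1).
\]
Replacing $F_i$ by $F$ and $W_{i-1}$ by $W$ changes the right-hand side by at most
\[
\frac1{nL}\sum_{y\in\tilde P\setminus P}\Big(\sum_{z\in F\setminus\tilde F}\tilde W(y,z)+\sum_{z\in[n]}\big(\tilde W(y,z)-W(y,z)\big)\Big).
\]
This is at most $K\delta^2$ by~\eqref{eq:count} and~\eqref{eq:basic}. Using~\eqref{eq:count} again,
\[
\int\phi1_B=\frac{\Lambda(\nu,\phi1_F,\mu,\dots,\mu)}{(k-2)!}+O(\delta^2).
\]
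By (Z3) this extends to all $\cZ$--measurable $\phi$ bounded by $1$. Taking $\phi=1$ gives (ii). Taking the supremum over $\phi$ shows that $\dens B$ is within $K\delta^2$ of $fD(\nu,\mu,\dots,\mu)/(k-2)!$ in $L^1$.

In the expansion of $\tilde H-H$, the terms with at least two factors $\nu$ have $L^1$ norm $O(\delta^2)$ by~\eqref{eq:basic}. Hence $\tilde f+r=f-\dens B$ is within $K\delta^2$ of $f\cdot(1-(\tilde H-H))$. Together with (i) this gives (iii).
\end{proof}

\subsection{Two linked plays}

Suppose that Theorem~\ref{thm:compare} fails. Fix a winning strategy for Maker on $[n]$ with bias $q=\lfloor c\lambda\rfloor$, and one for Breaker on $[n']$ with bias $\lfloor c'\lambda'\rfloor$. We will act as Breaker on $[n]$ and as Maker on $[n']$, and we will win on $[n]$. Choose $\eps$ so that
\begin{equation}\label{eq:eps}
c-c'\ge12\eps+(e^{2\eps}-1)(c'+2\eps).
\end{equation}
Then choose $\tau$ small in terms of $\eps$, and $\rho$ small in terms of $\tau$, with $1/\rho$ and $\tau/\rho$ integers. Put $\delta=\rho^3$.

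On $[n]$, a \emph{batch} consists of $\lfloor\delta n/\lambda\rfloor$ rounds, a \emph{window} of $\rho/\delta$ batches, and an \emph{epoch} of $\tau/\rho$ windows. Offers are disjoint, so there are at most $1/(\eps\delta)$ complete batches. All non-internal choices are made between batches, and therefore both plays are internal.

\medskip
\noindent{\bf Breaker's strategy on $[n]$.} The unclaimed vertices are divided into a \emph{live set} $F$ and a \emph{queue} $Y$. At first the queue is empty. Maker's opening vertex $m_0$ is not counted in the sets $M_t$.

Round $t\ge1$ starts while Breaker's current move is still open. Let $x_1$ be the vertex that Maker's strategy would claim if the move ended now. Let $x_2$ be the vertex it would claim if Breaker also took $x_1$, let $x_3$ be its answer if he took $x_1$ and $x_2$, and so on up to $x_L$. We hand $O_t=\{x_1,\dots,x_L\}$ and $F_t=F\setminus O_t$ to Client, who picks $m_t=x_j$. Breaker claims $x_1,\dots,x_{j-1}$ and ends his move, so Maker claims $m_t$. (A passage of this kind from Maker to Waiter, for offers of size two, appears in work of Carmesin and Mogge~\cite{CM26}.)

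Breaker then opens his next move with the following claims, which end the round. He skips vertices that are already claimed, and he takes all of the set in (B3) or (B4) if it is too small.
\begin{itemize}\setlength\itemsep{0em}
\item[(B1)] The rest of $O_t$, and every vertex that would complete for Maker an edge through $m_0$ and $m_t$.
\item[(B2)] The set $B_t(m_t)$.
\item[(B3)] $q-5L-|B_t(m_t)|$ vertices of the queue, including all its vertices $z$ with $W_{t-1}(m_t,z)>0$.
\item[(B4)] $L$ vertices of the exceptional set of the current epoch, defined below.
\item[(B5)] The $L$ unclaimed vertices of largest \emph{load}, where the load of $x$ is the increase of $N(x)$ during the current epoch.
\end{itemize}
If fewer than $L$ vertices are left for (B5) or for an offer, he takes them all and the game ends.

Let $T^*(x)=\lambda^{-1}\sum_{z\in F\cup Y}W(x,z)$. By (S1), step (B1) uses at most $2L$ vertices. So these rules respect the bias and block every threat, as long as
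\begin{equation}\label{eq:safe}
T^*(x)\le c'+3\eps\qquad\text{for every unclaimed $x$ at the end of every round.}
\end{equation}
It therefore suffices to prove~\eqref{eq:safe}.

At the start of epoch $i\ge1$, choose a lift $\theta_i\le c'$ of $\min(T',c')$ and a lift $\eta_i$ of $H'-H$. The \emph{exceptional set} $E_i$ consists of the unclaimed $x$ with $T^*(x)>\theta_i(x)+\eps$ or $\eta_i(x)>\eps$. For the initial epoch put $E_0=\emptyset$ and $\theta_0=\theta_{-1}=0$.

\medskip
\noindent{\bf Maker's strategy on $[n']$.} Here $F'$ is the set of vertices that have been neither claimed nor offered. At the start of each window put $u=\mu-\mu'$. Expanding the Gowers norm, we find $g\in L^\infty(\cZ)$ with $\|g\|_\infty\le K$ such that
\begin{equation}\label{eq:taylor}
\|u+v\|_U^{2^{k-1}}\le\|u\|_U^{2^{k-1}}+\int gv+K\|v\|_1^2
\end{equation}
for all $\cZ$--measurable $v$ with $|v|\le1/\eps$. The error term is valid because fixing two vertices of the cube $(x+\omega\cdot h)_\omega$ leaves $O(n^{k-2})$ choices for $(x,h)$. Partition the board into at most $K/\rho$ \emph{cells} from $\cZ$, on each of which $g$ varies by at most $\rho$ and $T'$ varies by at most $\eps/2$. Lift the corresponding cells to an internal partition of $[n']$. Steering by the gradient in this way is the idea behind Blackwell's approachability theorem~\cite{Bl56}.

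After each batch on $[n]$, with increment $\nu$, we play a batch on $[n']$. For each cell $I$ we play $\lfloor(n'/\lambda')\int_I\nu\rfloor$ rounds. In each of them we form an offer $O'_t$ from vertices of $F'$ in that cell, hand it to Client together with $F'_t=F'\setminus O'_t$, and claim his choice. If fewer than $L'$ such vertices remain, we call the cell \emph{exhausted} and omit its remaining rounds. Thus
\begin{equation}\label{eq:cells}
\int_I\nu'\le\int_I\nu,\qquad\text{with equality unless $I$ is exhausted.}
\end{equation}

Breaker's strategy on $[n']$ is winning. So he claims $B'_t(m'_t)$ at once, and Lemma~\ref{lem:batch} applies. For the same reason, no $x\in F'$ would create more than $c'\lambda'$ distinct threats. By (S2) and~\eqref{eq:T}, between batches we have
\begin{equation}\label{eq:Tprime}
T'\le c'\qquad\text{almost everywhere on }\{f'>0\}.
\end{equation}

\noindent{\bf Updating the queue.} Once both batches are finished, put
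\[
\chi=\max\big(\tilde f-e^{\tilde H'-\tilde H}\tilde f',\,0\big).
\]
We move a set of density $\chi$ from the live set of $[n]$ to the queue. To find one, select each live vertex independently with probability given by a lift of $\chi/\tilde f$. By Hoeffding's inequality, some outcome has the expected inner product, up to $o(1)$, with every $\phi\in\Phi$. By (Z3) it has density $\chi$. Hence, at the start of every batch,
\begin{equation}\label{eq:invariant}
e^Hf\le e^{H'}f'\qquad\text{almost everywhere.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:compare}}

We argue by induction over the epochs. Assume that the earlier epochs satisfied the conclusions of the steps below, and that $E_{i-1}$ is entirely claimed when epoch $i$ begins.

\medskip
\noindent{\bf Step 1: Loads stay below $\eps$.} Let $s$ be the last round before the epoch. Let $h_t$ be the largest load of a vertex that is unclaimed at the end of round $t$, with $h_s=0$. Fix $s\le a<t$. In the rounds $a<b\le t$ with $t-b\le(t-a)/2$, step (B5) claims more than $L(t-a)/2$ vertices. By (S5), one of them satisfies $N_t(x)-N_a(x)\le K(L(t-a)/n+n^{-\kappa/8})$. Say it was claimed in round $b$. Its load was at most $h_a$ after round $a$ and at least $h_b$ in round $b$, so
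\[
h_b\le h_a+K\big(L(t-a)/n+n^{-\kappa/8}\big).
\]
Start with $a=s$ and repeat, with $b$ in place of $a$, until $b=t$. Since $t-a$ at least halves each time, $h_t\le K\tau+o(1)\le\eps$.

\medskip
\noindent{\bf Step 2: The rules can be followed.} Between two times, $T^*(x)$ increases by no more than $N(x)$ does. An unclaimed vertex in epoch $i$ lies outside $E_{i-1}$, and it gained load at most $\eps$ in each of the epochs $i-1$ and $i$. Hence
\[
T^*(x)\le\theta_{i-1}(x)+3\eps
\]
at the end of each round. This proves~\eqref{eq:safe} for epoch $i$.

By Lemma~\ref{lem:batch}(i), the functions $T'$ and $H'$ change by at most $K\tau\le\eps$ over two epochs, while $H$ only increases. Also $T\le T^*$ almost everywhere, by~\eqref{eq:T}. So at the start and at the end of each batch of this epoch,
\begin{equation}\label{eq:pointwise}
T\le\min(T',c')+4\eps\quad\text{and}\quad H'-H\le2\eps\qquad\text{at almost every unclaimed vertex.}
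\end{equation}

\noindent{\bf Step 3: The queue has measure at most $c\delta$.} Consider one batch and put $J=\int\max(c'-T',0)\,\nu$, so that $J\le c'\delta$. Offers consist of unclaimed vertices. By Lemma~\ref{lem:batch}(ii) and~\eqref{eq:pointwise}, the total allowance for (B3) in this batch, divided by $n$, is
\[
w=(c-5\eps)\delta-\int T\nu+O(\delta^2)\ \ge\ (c-c'-9\eps)\delta+J-K\delta^2 .
\]
On $[n']$, the function $r'$ accounts for the offers and for Breaker's claims outside $B'$. Throughout the window $T'$ varies by at most $\eps$ on each cell. So Lemma~\ref{lem:batch}(ii) and~\eqref{eq:cells} give
\[
\int r'\le\eps\delta+\int(c'-T')\nu'+K\delta^2\le2\eps\delta+J+K\delta^2 .
\]
Lemma~\ref{lem:batch}(iii) on both boards, combined with~\eqref{eq:invariant}, shows that $e^{\tilde H}\tilde f\le e^{\tilde H'}(\tilde f'+r')$ up to an error of $L^1$ norm $K\delta^2$. Therefore $\chi\le e^{\tilde H'-\tilde H}r'$ up to such an error. Now $\chi$ vanishes where $\tilde f$ does, and elsewhere $\tilde H'-\tilde H\le2\eps$ by~\eqref{eq:pointwise}. Using~\eqref{eq:eps}, we get
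\[
\int\chi\le e^{2\eps}\int r'+K\delta^2\le w .
\]
A queue of measure $y$ is thus replaced by one of measure at most $\max(y-w,0)+w=\max(y,w)$. Since $w\le c\delta$, the bound is preserved.

\medskip
\noindent{\bf Step 4: $\mu$ stays close to $\mu'$.} Let $v$ be the change in $\mu-\mu'$ during a window, so $\|v\|_1\le2\rho$. Suppose that a cell $I$ becomes exhausted in some batch. That batch contributes at most $\delta$ to $\int_Iv$. Afterwards $f'=0$ on $I$, so $f=0$ on $I$ by~\eqref{eq:invariant}. The unclaimed part of $I$ then lies in the queue, up to a null set. By Step~3, all later batches together contribute at most $c\delta/\eps$.

With~\eqref{eq:cells} we obtain $|\int_Iv|\le K\delta$ for every cell. Hence
\[
\Big|\int gv\Big|\le2\rho^2+K\delta/\rho\le K\rho^2 .
\]
There are at most $1/(\eps\rho)$ windows. So~\eqref{eq:taylor} gives $\|\mu-\mu'\|_U^{2^{k-1}}\le K\rho$ at the end of each of them.

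\medskip
\noindent{\bf Step 5: The next exceptional set is small.} Consider the start of epoch $i+1$. By Step~4 and (Z2),
\[
\|H-H'\|_1+\|D(f',\mu,\dots,\mu)-D(f',\mu',\dots,\mu')\|_1\le\zeta,
\]
where $\zeta\to0$ as $\rho\to0$. By~\eqref{eq:invariant}, the positive part of $f-f'$ has $L^1$ norm at most $K\zeta$. The same is then true of $T-T'$. By~\eqref{eq:T} and Step~3, we have $T^*\le T+K\delta$ almost everywhere.

At almost every live vertex $f>0$. There $f'>0$ by~\eqref{eq:invariant}, and so $\theta_{i+1}=T'$ by~\eqref{eq:Tprime}. Markov's inequality now bounds the measure of $E_{i+1}$ by $c\delta+K(\zeta+\delta)$, which is less than $\eps\tau$ if $\rho$ is small enough. Step (B4) has room for a set of measure $\eps\tau$ in each epoch, so $E_{i+1}$ is entirely claimed within its epoch.

\medskip
This completes the induction and proves~\eqref{eq:safe}. Breaker therefore blocks every threat until the board $[n]$ is full, which contradicts the choice of Maker's strategy. \qed

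\section{Proof of Proposition~\ref{prop:client} -- Client's Strategy}\label{sec:client}

Here $n$ is an ordinary large integer. The game is finite. So it suffices to fix a deterministic strategy for Waiter and show that choosing each $m_t$ uniformly from $O_t$ gives (S1)--(S5) with high probability. Put $\beta=\kappa/(10k)$ and $\gamma=\beta/10$.

\subsection{Two concentration lemmas}

Define the symmetric $n\times n$ matrix $V(u_3,\dots,u_k)$ by
\[
V(u_3,\dots,u_k)_{xz}=\lambda^{1-k}\sum u_3(x_3)\cdots u_k(x_k),
\]
where the sum is over the ordered edges $(x,z,x_3,\dots,x_k)$. Then $\Lambda(f,g,u_3,\dots,u_k)=n^{-1}f^{\mathsf T}V(u_3,\dots,u_k)g$. For a matrix $X$, let $\|X\|$ be its operator norm, $|X|$ its entrywise absolute value, and $\|X\|_*$ the largest row sum of $|X|$. Call a function $w\ge1$ \emph{tame} if
\[
\|V(w,\dots,w)\|_*\le n^\gamma\qquad\text{and}\qquad\|V(1_{\{y\}},w,\dots,w)\|_*\le n^{-\kappa/2}/\lambda\quad\text{for all }y.
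\]

\begin{lemma}\label{lem:tame}
Let $w\colon[n]\to[1,K\lambda n^\beta]$ be random, with $\E\prod_{x\in S}w(x)\le K^{|S|}$ for all $S\subseteq[n]$. Then $w$ is tame with high probability.
\end{lemma}

\begin{proof}
Fix $\ell\in\{1,2\}$ vertices. Let $Z$ be the sum of $\prod_{i\ge\ell+2}w(x_i)$ over the ordered edges that start with them. Expand $Z^h$ for a fixed $h$, choosing the $h$ edges one at a time. There are $O_h(\Delta_{\ell+i})$ choices for an edge that repeats exactly $i$ of the earlier weighted vertices. We bound each repeated weight by $K\lambda n^\beta$. This gives
\[
(\E Z^h)^{1/h}=O_h\Big(\max_{0\le i\le k-\ell-1}\Delta_{\ell+i}(\lambda n^\beta)^i\Big).
\]
By (C2) and (C3), the maximum is $O(\lambda^{k-1})$ for $\ell=1$ and $O(\lambda^{k-2}n^{-0.9\kappa})$ for $\ell=2$. Now apply Markov's inequality with $h$ large, and a union bound.
\end{proof}

\begin{lemma}\label{lem:mart}
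Let $X_1,X_2,\dots$ be an adapted sequence of symmetric $n\times n$ matrices such that surely $\|X_i\|_*\le n^{-\kappa/3}$ and $\|\sum_i\E_{i-1}|X_i|\,\|_*\le n^{2\gamma}$. With probability $1-n^{-\omega(1)}$, every partial sum of $\sum_i(X_i-\E_{i-1}X_i)$ has operator norm at most $n^{-\kappa/8}$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $X_i^2$ is at most $\|X_i\|_*$ times the diagonal matrix of row sums of $|X_i|$, in the semidefinite order. So the predictable quadratic variation has norm at most $\sigma^2=n^{2\gamma-\kappa/3}$, and the increments have norm at most $R=2n^{-\kappa/3}$. The matrix Freedman inequality~\cite[Theorem~1.2]{Tr11} bounds the probability of ever reaching norm $a$ by $2n\exp(-a^2/(2\sigma^2+2Ra/3))$. Take $a=n^{-\kappa/8}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:client}}

Let $M$ be Client's final set. Every $S\subseteq[n]$ satisfies $\mathbb P(S\subseteq M)\le L^{-|S|}$. To see this, give a vertex the value $1/L$ before it is offered, and afterwards $1$ or $0$ according to whether it was picked. The product of these values over $S$ is a supermartingale.

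By Lemma~\ref{lem:tame}, the function $w_0=1+\lambda1_M$ is therefore tame with high probability, which gives (S1). Whenever a martingale estimate below relies on tameness, we set its increments to zero from the first moment at which the relevant function is not tame. With high probability this changes nothing.

\medskip
\noindent{\bf Property (S2).} The sum counts pairs of distinct edges through $x$ and $z$ whose other vertices lie in $M_t$. The expected number of such pairs sharing $\ell$ vertices, where $2\le\ell\le k-1$, is at most $Kn^dL^{-(k-2)}\Delta_\ell L^{-(k-\ell)}\le Kn^{1-\kappa}\lambda$. Markov's inequality gives (S2).

\medskip
\noindent{\bf Property (S4).} Tameness gives $|B_i(y)|\le\lambda n^\gamma$, and there are at most $n/L$ rounds. By Azuma's inequality, the two sums differ by more than $n^{1-\gamma}$ with probability $\exp(-\Omega(n^{1-4\gamma}/\lambda))$. This allows a union bound over $\phi$ and $t$.

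\medskip
\noindent{\bf Property (S5).} For $0\le j\le k-3$, let $V_j(t)$ be the matrix $V$ with $j$ arguments equal to $\lambda1_{M_t}$ and the others equal to $1$. Let $V_j$ be its final value. The entries of an ordered edge are distinct, so
\[
V_j(t)-V_j(t-1)=j\lambda\,V(1_{\{m_t\}},\lambda1_{M_{t-1}},\dots,\lambda1_{M_{t-1}},1,\dots,1),
\]
with $j-1$ arguments $\lambda1_{M_{t-1}}$. The offers are disjoint. Hence the conditional expectations of these increments sum to at most $KV_{j-1}$, entrywise. By tameness Lemma~\ref{lem:mart} applies, and it gives $V_j\le KV_{j-1}+\mathcal E_j$ entrywise with $\|\mathcal E_j\|\le n^{-\kappa/8}$. The entries of $V_0$ are at most $K/n$ by (C2). So for all sets $X$ and $X'$,
\begin{equation}\label{eq:mixing}
\sum_{x\in X,\ y\in X'}(V_{k-3})_{xy}\le K\Big(\frac{|X||X'|}n+n^{-\kappa/8}\sqrt{|X||X'|}\Big).
\end{equation}
Next, $N_t(x)-N_{t-1}(x)=\lambda V_{k-3}(t-1)_{x,m_t}/(k-3)!$. Applying Lemma~\ref{lem:mart} to the diagonal matrices with these entries, we get for all $x$ and all $s<t$
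\[
N_t(x)-N_s(x)\le K\sum_{y\in P_t\setminus P_s}(V_{k-3})_{xy}+2n^{-\kappa/8}.
\]
Put $X'=P_t\setminus P_s$, and let $X$ be any set with $|X'|/2\le|X|\le|X'|$. By~\eqref{eq:mixing}, the average of $N_t-N_s$ over $X$ is at most $K(|X'|/n+n^{-\kappa/8})$. This proves (S5).

\medskip
\noindent{\bf Property (S3).} We encode the relevant test functions by small random samples, in the spirit of Conlon and Gowers~\cite{CG16}. The arguments $f$ and $g$ are handled by matrix concentration, as in work of Bri\"et and Gopi~\cite{BG20}.

By telescoping and symmetry, it is enough to bound $\Lambda(f,g,u_3,\dots,u_k)$ when $u_3=L1_{M_t}-1_{P_t}$ and $u_4,\dots,u_k\in\{L1_{M_t},1_{P_t}\}$. After the game, sample independent sets $S_3,\dots,S_k$, each containing every $y$ independently with probability $\pi(y)=w_0(y)/(2\lambda n^\beta)$. Put $\hat u_i=u_i1_{S_i}/\pi$. All the functions $|u_i|$ and $|\hat u_i|$ are bounded by
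\[
w=w_0+2\lambda n^\beta\sum_i1_{S_i}.
\]
Given the game, the values of $w$ are independent and have mean $(k-1)w_0$. So $w$ is tame with high probability by Lemma~\ref{lem:tame}. By Markov's inequality we may also assume that $|S_i|\le n^{1-\beta+\gamma}/\lambda$ for all $i$.

Replace $u_k,u_{k-1},\dots,u_3$ by their samples, one at a time. In the step for $u_i$, condition on the game and on the other samples. The new matrix is then the sum over $y$ of the independent matrices $\hat u_i(y)V(\dots,1_{\{y\}},\dots)$, and its mean is the old matrix. The other arguments are bounded by the part of $w$ that does not involve $S_i$. So Lemma~\ref{lem:mart} shows that each step changes $V$ by at most $n^{-\kappa/8}$ in operator norm.

Let $(\hat f,\hat g)$ be the lexicographically first pair of $\pm1$--valued functions that maximises $\Lambda(\hat f,\hat g,\hat u_3,\dots,\hat u_k)$. Going forward through all the replacements and then undoing the last one, we find that for all $f$ and $g$
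\[
|\Lambda(f,g,u_3,\dots,u_k)|\le\Lambda(\hat f,\hat g,u_3,\hat u_4,\dots,\hat u_k)+kn^{-\kappa/8}=\frac1n\sum_yu_3(y)\varphi(y)+kn^{-\kappa/8}.
\]
Here $\varphi$ is determined by $\hat u_3,\dots,\hat u_k$, and $|\varphi|\le n^\gamma$ by tameness.

The $\hat u_i$ have small supports and take values in a fixed set of size at most $10$. So $\varphi$ belongs to a family of at most $\exp(Kn^{1-9\gamma}\log n/\lambda)$ functions that does not depend on the play. For each fixed $\varphi$ with $|\varphi|\le n^\gamma$, the sum $\sum_yu_3(y)\varphi(y)$ is a martingale in $t$ with increments at most $2Ln^\gamma$. By Azuma's inequality it exceeds $n^{1-\gamma}$ with probability $\exp(-\Omega(n^{1-4\gamma}/\lambda))$. A union bound over $\varphi$ and $t$ proves (S3). \qed

\section{Proof of Proposition~\ref{prop:boards} -- Identifying the Boards}\label{sec:boards}

We take $\cZ$ to be the $\sigma$--algebra generated by nilsequences, as in the limit approach to higher order Fourier analysis~\cite{GTZ12,Sz12}. The identification will come from applying a field automorphism to their coefficients.

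\subsection{Preliminaries on nilsequences}

Let $\F$ be the ring of finite hyperreals. Below, $G$ is a standard connected and simply connected nilpotent Lie group with a lattice $\Gamma$. We take coordinates on its Lie algebra $\mathfrak g$ in a basis that is rational with respect to $\Gamma$, and write $\mathfrak g=\mathfrak g_1\supset\mathfrak g_2\supset\cdots$ for the lower central series.

A \emph{polynomial map} is a map $g(y)=\exp(\sum_\omega y^\omega p_\omega)$ with $p_\omega\in{}^*\mathfrak g$ and a standard finite number of terms. It is \emph{bounded} if all coordinates of the $p_\omega$ lie in $\F$. By the Baker--Campbell--Hausdorff formula, both classes are closed under products and inverses. A \emph{nilsequence} is a function $x\mapsto\Psi(g(x)\Gamma)$ on $[n]$, where $g$ is a bounded polynomial map in one variable and $\Psi\colon G/\Gamma\to\R$ is standard and continuous.

Boundedness is no restriction. Suppose that the coefficients of $g$ are bounded modulo $\mathfrak g_j$. Multiply $g$ on the right by maps $\exp(ax^iX)$ with $a\in{}^*\Z$ and $X\in\mathfrak g_j\cap\log\Gamma$. This leaves $g(x)\Gamma$ unchanged, and suitable choices make the coefficients bounded modulo $\mathfrak g_{j+1}$.

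We need three known results, which we state in nonstandard form.

\begin{theorem}[{Generalised von Neumann theorem~\cite[Lemma~4.4 and Proposition~7.1]{GT10}}]\label{thm:vN}
For every pattern and every $\eta>0$ there is $\zeta>0$ such that
\begin{equation}\label{eq:average}
n^{-d}\sum_{y\in n\cK\cap\Z^d}\ \prod_{i=1}^ku_i(\psi_i(y))
\end{equation}
has absolute value at most $\eta$ whenever all $|u_i|\le1$ and $\min_i\|u_i\|_U\le\zeta$.
\end{theorem}

\begin{theorem}[Green--Tao--Ziegler~\cite{GTZ12}]\label{thm:inverse}
A bounded measurable function that is orthogonal to all nilsequences has Gowers norm zero.
\end{theorem}

\begin{theorem}[{Green--Tao~\cite[Theorem~8.6, equal sides]{GT12}}]\label{thm:leibman}
Let $g$ be a polynomial map in $d$ variables and let $N$ be unbounded. Suppose that $(g(y)\Gamma)_{y\in[N]^d}$ is not equidistributed in $G/\Gamma$. Then there is a non-zero standard continuous homomorphism $\eta\colon G\to\R$ with $\eta(\Gamma)\subseteq\Z$ such that $\eta(g(y))=\sum_\omega a_\omega\binom y\omega$ with $a_\omega\in{}^*\Z+N^{-|\omega|}\F$ for all $\omega\ne0$.
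\end{theorem}

(The filtration required in~\cite{GT12} can be taken to be $G_i=\exp\mathfrak g_{\lceil i/\deg g\rceil}$ for $i\ge1$.)

\subsection{Changing the size of the board}

By Tarski's quantifier elimination, the structures $({}^*\R,+,\cdot,<,n)$ and $({}^*\R,+,\cdot,<,n')$ are elementarily equivalent. So there is an automorphism $\sigma$ of the ordered field ${}^*\R$ with $\sigma(n)=n'$. It fixes $\Q$, and hence preserves $\F$ and standard parts. For a polynomial map $g$, let $g^\sigma$ be obtained by applying $\sigma$ to all coordinates of its coefficients. This operation commutes with products and with standard integer affine substitutions.

\begin{lemma}\label{lem:sigma}
Let $h$ be a bounded polynomial map in $d\ge1$ variables. Let $\Psi$ be standard and continuous, and let $\cK\subset\R^d$ be standard, bounded and convex. Then
\[
n^{-d}\sum_{y\in n\cK\cap\Z^d}\Psi(h(y)\Gamma)=n'^{-d}\sum_{y\in n'\cK\cap\Z^d}\Psi(h^\sigma(y)\Gamma)+o(1).
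\]
\end{lemma}

\begin{proof}
We use a variant of the factorisation theorem of Green and Tao~\cite{GT12}, in the Lie algebra form developed by Altman~\cite{Al22}. For each $j\ge1$ choose a $\Q$--subspace $U_j$ with $\F=n^{-j}\F\oplus U_j\oplus\Q$. We claim that
\[
h(y)=h(0)\,h_1(y)\,h_2(y)\,h_3(y),
\]
where $h_1,h_2,h_3$ have no constant terms and their coefficients of degree $j$ have coordinates in $n^{-j}\F$, $U_j$ and $\Q$, respectively. Suppose that this holds up to a factor whose coefficients lie in $\mathfrak g_i$. Split those coefficients into their three components, and add these to $\log h_1$, $\log h_2$ and $\log h_3$. The new error has coefficients in $\mathfrak g_{i+1}$, so the claim follows by induction.

We have $h_1(y)\approx\bar h_1(y/n)$ for a standard polynomial map $\bar h_1$, and $h(0)\approx h_0$ for a standard $h_0\in G$. The map $h_3$ is standard and rational, so $h_3(y)\Gamma$ depends only on $y$ modulo some standard integer $\ell$~\cite[Appendix~A]{GT12}. Let $\mathfrak g_0$ be the smallest rational subalgebra such that ${}^*\mathfrak g_0$ contains all coefficients $p_\omega$ of $h_2$, and let $G_0=\exp\mathfrak g_0$. For $a\in[\ell]^d$, the group $\Gamma_a=G_0\cap h_3(a)\Gamma h_3(a)^{-1}$ is a lattice in $G_0$ with the same rational structure.

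We next show that $(h_2(y_0+\ell y)\Gamma_a)_{y\in[N]^d}$ is equidistributed in $G_0/\Gamma_a$, for every $y_0$ and every $N=\lfloor\theta n\rfloor$ with $\theta>0$ standard. If not, let $\eta$ be given by Theorem~\ref{thm:leibman}, and regard it as a rational linear form on $\mathfrak g_0$. Its kernel is a proper rational subalgebra, so $\eta(p_\omega)\ne0$ for some $\omega$. Choose such an $\omega$ with $j=|\omega|$ maximal. Then $a_\omega=\omega!\,\ell^j\eta(p_\omega)$ is a non-zero element of $U_j$. But it is finite, so it also lies in $\Z+n^{-j}\F$. This is a contradiction.

Cut $n\cK$ into small boxes and into residue classes modulo $\ell$. The left-hand side of the lemma then has standard part
\[
\ell^{-d}\sum_{a\in[\ell]^d}\int_\cK\int_{G_0/\Gamma_a}\Psi\big(h_0\,\bar h_1(t)\,z\,h_3(a)\Gamma\big)\,dz\,dt .
\]
Applying $\sigma$ gives a factorisation of $h^\sigma$ of the same kind, with $n'$ and $\sigma(U_j)$ in place of $n$ and $U_j$. It has the same $h_0$, $\bar h_1$, $G_0$ and $h_3$. So the right-hand side has the same standard part.
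\end{proof}

\subsection{Proof of Proposition~\ref{prop:boards}}

We first rewrite $\Lambda$. Up to $o(n^d)$ tuples, the ordered edges of $\cH_n$ form the union of the $k!$ coordinate permutations of $\psi(n\cK\cap\Z^d)$. Apply inclusion--exclusion. An intersection of several of these sets either has $O(n^{d-1})$ points, or agrees up to $O(n^{d-1})$ points with the set $\psi^*(n\cK^*\cap\Z^d)$ of another pattern $(\psi^*,\cK^*)$. So on bounded functions, $\Lambda$ is a fixed integer combination of averages of the form~\eqref{eq:average}, and $\Lambda'$ is the same combination. Theorem~\ref{thm:vN} now gives (Z2).

Taking products of nilmanifolds shows that any continuous function of finitely many nilsequences is a nilsequence. So the nilsequences bounded by $1$ are $L^1$--dense in the unit ball of $L^\infty(\cZ)$. By Theorem~\ref{thm:inverse}, the function $u-\E(u\mid\cZ)$ has Gowers norm zero. Hence (Z2) implies (Z1).

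For (Z3), there are countably many choices for $G/\Gamma$, for the degree of $g$ and for an integer bound on its coefficients. We may also take $\Psi$ from a countable dense set. Round the coefficients of $g$ to multiples of $n^{-\lceil\log n\rceil}$. By the Baker--Campbell--Hausdorff formula, this multiplies $g(x)$ on the left by an element infinitely close to the identity, for all $x\in[n]$. It therefore changes the nilsequence only infinitesimally. Each of the countably many choices thus yields an internal family of $\exp(O(\log^2n))$ functions. By countable saturation, one internal family of size at most $\exp(\log^3n)$ contains them all.

Finally, map the nilsequence $\Psi(g(x)\Gamma)$ on $[n]$ to $\Psi(g^\sigma(x)\Gamma)$ on $[n']$. This respects sums and products, and it preserves integrals by Lemma~\ref{lem:sigma} with $d=1$. It is therefore well defined and isometric in $L^2$, and it extends to an isomorphism of the measure algebras. Applying Lemma~\ref{lem:sigma} to $h(y)=(g_1(\psi_1(y)),\dots,g_k(\psi_k(y)))$ shows that it preserves each average~\eqref{eq:average} on nilsequences. By density and~\eqref{eq:basic}, it takes $\Lambda$ to $\Lambda'$. This proves (Z4). \qed

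\section{Proof of Theorem~\ref{thm:rado} -- Rado Games}\label{sec:rado}

Let $Q$ be the unique maximiser in~\eqref{eq:m1}. Put $k=|Q|$, $d=d_Q$ and $d^*=d_{[m]}$. Then $\alpha=(d-1)/(k-1)=1/m_1(A)$, abundance gives $2\le d<k$, and
\begin{equation}\label{eq:strict}
d_J-1>\alpha(|J|-1)\qquad\text{for all $J\ne Q$ with $|J|\ge2$.}
\end{equation}

The projections to $Q$ of the integer solutions form a coset of a subgroup of rank $d$. Parametrise it by $\psi\colon\Z^d\to\Z^Q$. Let $\cK$ be the set of points that the linear part of $\psi$ maps into the projection of $\ker A\cap[0,1]^m$. This is a pattern, since $A$ is abundant and positive. Let $\cH_n$ consist of the sets $\{x_i:i\in Q\}$, where $x$ ranges over the proper solutions in $[n]^m$.

Call such an $x$ an \emph{extension} of $y\in\Z^d$ if its projection to $Q$ is $\psi(y)$. Any $y$ with an extension lies within bounded distance of $n\cK$. Conversely, fix $\theta>0$ and suppose that $y$ has distance at least $\theta n$ from the complement of $n\cK$. Then $\Omega_\theta(n^{d^*-d})$ solutions in $[n]^m$ project to $\psi(y)$. By abundance only $O(n^{d^*-1})$ solutions are not proper. So all but $O_\theta(n^{d-1})$ of these $y$ have $\Omega_\theta(n^{d^*-d})$ extensions, and we call those \emph{good}. Letting $\theta\to0$ gives (C1).

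Fixing the coordinates in $J\subseteq Q$ leaves $O(n^{d-d_J})$ choices for $y$. So (C2) follows from abundance, and (C3) follows from~\eqref{eq:strict}. Theorem~\ref{thm:general} now gives $q(\cH_n)=(C+o(1))\lambda$ for some $C>0$. If $Q=[m]$ we are done, so assume that $\bar Q=[m]\setminus Q$ is non-empty.

\medskip
\noindent{\bf Breaker's Strategy.} Every edge of $\mathcal S_0(A,b,n)$ contains an edge of $\cH_n$. Hence $q(\mathcal S_0(A,b,n))\le q(\cH_n)$.

\medskip
\noindent{\bf Maker's Strategy.} Let $0<c<C$, and suppose that Breaker has a winning strategy with bias $\lfloor c\lambda\rfloor$ for infinitely many $n$. Maker opens with a short phase of the random strategy of Bednarska and \L uczak~\cite{BL00}. By~\eqref{eq:strict} we can fix $p=n^{-\alpha-\xi}$, with $\xi>0$ so small that $np\to\infty$ and, for every non-empty $J\subseteq\bar Q$,
\begin{equation}\label{eq:p}
n^{d_J}p^{|J|}\ge np\qquad\text{and}\qquad n^{d_{Q\cup J}-d}p^{|J|}\to\infty .
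\end{equation}
Let $R$ contain each element of $[n]$ independently with probability $p$. Maker goes through $R$ in random order. He claims each element if it is free, and otherwise he makes an arbitrary move. With high probability only $o(n)$ vertices are claimed in this phase. So the expected number of \emph{failures}, that is, elements of $R$ already owned by Breaker when their turn comes, is $o(np)$.

Let $Z_y$ count the extensions of $y$ whose $\bar Q$--coordinates lie in $R$, and put $Z=n^{d^*-d}p^{m-k}$. For good $y$ we have $\E Z_y=\Omega_\theta(Z)$. By~\eqref{eq:p},
\[
\operatorname{Var}Z_y\le KZ\sum_{\emptyset\ne J\subseteq\bar Q}n^{d^*-d_{Q\cup J}}p^{m-k-|J|}=o(Z^2).
\]
Thus $Z_y=\Omega_\theta(Z)$ with probability $1-o(1)$.

Next, let $Y_v$ count the proper solutions whose $\bar Q$--coordinates lie in $R$ and include $v$. By~\eqref{eq:p},
\[
\E\sum_vY_v^2\le Kn^dZ\sum_{\emptyset\ne J\subseteq\bar Q}n^{d^*-d_J}p^{m-k-|J|}\le K\frac{(n^dZ)^2}{np}.
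\]
By Cauchy--Schwarz, the expected sum of $Y_v$ over the failures $v$ is $o(n^dZ)$. So in expectation only $o(n^d)$ good $y$ lack an extension whose $\bar Q$--coordinates all belong to Maker.

Let $\cH_n^*$ consist of the edges of $\cH_n$ that are still entirely free after this phase and that Maker's vertices complete to a proper solution. The $o(n)$ claimed vertices meet only $o(n^d)$ edges. Letting $\theta\to0$ slowly, we find an outcome with $|\cH_n\setminus\cH_n^*|=o(n^d)$. For the remaining values of $n$ put $\cH^*_n=\cH_n$.

The sequence $(\cH_n^*)$ satisfies (C1)--(C3) for the same pattern. So Theorem~\ref{thm:general} gives $q(\cH_n^*)>c\lambda$ for large $n$. Maker can therefore go on to claim an edge of $\cH_n^*$, and with it a proper solution. This contradiction completes the proof. \qed

\section{Concluding Remarks}\label{sec:remarks}

\subsection{Several densest subsystems}

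The remaining case of the conjecture is that of several maximisers in~\eqref{eq:m1}, as for the system $x_1+x_3=2x_2$, $x_4+x_6=2x_5$. We then see no reason why Breaker should block all threats of one fixed subsystem. His best move may depend on how Maker's completed partial solutions overlap, and the functions $\mu$ and $f$ do not record this.

\begin{question}
Does Theorem~\ref{thm:rado} hold without the uniqueness hypothesis?
\end{question}

\subsection{The value of the constant}

Our proof gives neither the value of $C$ nor a rate of convergence. For the $3$--AP game, the bounds of~\cite{Cao} place the constant between $0.42$ and $\sqrt2$.

\begin{question}
What is the value of $C_3$?
\end{question}

\subsection{Graph-building games}

Condition (C2) says that no pair of vertices lies in much more than its share of the edges. We used it to show that Maker gains little from any short sequence of moves. The analogous condition fails for the triangle game, where Maker can profit from playing on a single star. So the problem of Bednarska and \L uczak is not settled by our argument.

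\end{document}
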